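\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathbb Z}

\title{Aging for trap models with an arbitrary random walk as jump chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$ be a trap model on $\Z^d$ whose depths are iid with a regularly varying tail of index
$-\alpha$, $\alpha\in(0,1)$, and whose jump chain is any random walk. We determine, up to constants
that do not depend on the walk, the two-time function $R(s,t)=P(\X_t=\X_{t+s})$ for $s\geq t$, and
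$1-R(s,t)$ for $s\leq t$. For mean zero $\beta$-stable walks on $\Z$, $\beta\in(1,2]$, we deduce that
the convergence to the quasistable process holds in total variation at fixed times. This gives
ordinary, non integrated aging, which was left open by Barreto-Souza and Fontes, together with the
power laws of the limit function. We also show that $R(\theta t,t)$ converges to the arcsine law if
and only if the Green function of the walk is slowly varying, and that for a generic symmetric walk
on $\Z$ it does not converge at all.
\end{abstract}

\section{Introduction}

Bouchaud~\cite{bou} proposed trap models as a caricature of glassy dynamics. On $\Z^d$, a particle
waits at a site $x$ for an exponential time of mean $\tau_x$ and then takes one step of a random
walk. The depths $\tau_x$ are iid and have a heavy tail of index $\alpha\in(0,1)$. As time passes the
particle finds deeper traps and slows down.

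The slowdown is measured by $R(s,t)$, the probability, averaged over the depths, of finding the
particle at the same site at times $t$ and $t+s$. One speaks of \emph{ordinary aging} when
$R(\theta t,t)$ has a non trivial limit as $t\to\infty$, and of \emph{integrated aging} when the
convergence holds after $t$ is multiplied by an independent random variable with a density.

For the simple symmetric walk, ordinary aging is due to Fontes, Isopi and Newman~\cite{fin} in $d=1$,
where the limit is expressed through a singular diffusion. In $d\geq2$ the limit is a generalized
arcsine law, by work of Ben Arous, \v Cern\'y and Mountford; see~\cite{bcm,bc}. The power laws of the
one-dimensional limit were predicted by Bertin and Bouchaud~\cite{bb} and studied rigorously by
\v Cern\'y~\cite{cer}. Fontes and Mathieu~\cite{fm} considered general walks whose range obeys a law
of large numbers and whose return time has a slowly varying tail. They proved ordinary aging for the
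transient ones and integrated aging for the recurrent ones.

Barreto-Souza and Fontes~\cite{bf} treated mean zero walks on $\Z$ attracted to a $\beta$-stable law,
$\beta\in(1,2]$. Their main theorem is the convergence in the $J_1$ topology to a time-changed stable
process, called quasistable, and they deduce integrated aging. They point out that the method
of~\cite{fin} gives ordinary aging for $\beta=2$, and leave the case $\beta<2$ open for lack of
regularity results on the limit. Later, Croydon, Hambly and Kumagai~\cite{chk} obtained scaling
limits, and Noda~\cite{noda} ordinary aging, for trap models on electrical networks whose resistance
metrics converge. These works need a reversible jump chain, so they exclude asymmetric steps.

Here we make no assumption on the steps. Our first result gives matching upper and lower bounds on
$R$ in terms of the Green function of the walk. It shows that every walk ages along subsequences, at
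rates lying between those of a transient walk and those of the simple symmetric walk on $\Z$. For the
walks of~\cite{bf} it turns the scaling limit into a local limit theorem and yields ordinary aging.
We then identify the walks for which the limit is the arcsine law. These include all the walks
of~\cite{fm}, so ordinary aging holds in the whole range $\beta\in(0,2]$. One might hope that
$R(\theta t,t)$ converges for every walk, and we show that this is false.

The main new tool is Proposition~\ref{smooth}, which bounds the law of the particle at a fixed time
by an integrated quantity, losing only a constant factor. It replaces the regularity of the limit
process, which we do not study. The lattice structure enters through Kesten's concentration
inequality~\cite{kes}. To average over the depths we use sums over sites of a concave function of
the local time; such sums were used as an operational time by Burov and Barkai~\cite{bubar}.

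Section~\ref{model} contains the model and the statements. The bounds on $R$ are proved in
Section~\ref{proof}, the local limit theorem in Section~\ref{ord}, and the last two results in
Section~\ref{arc}. An appendix contains two inequalities valid for all Markov chains.

\section{Model and results}\label{model}

Let $\pi\neq\delta_0$ be a probability measure on $\Z^d$, and let $X$ be the continuous time walk
from $0$ that takes $\pi$-distributed steps at rate one. Write $\ell_s(x)=\int_0^s1\{X_r=x\}\,dr$ for
its local time and $H_x$ for its hitting time of $x$. Let $\tau=\{\tau_x\}$ be iid, positive and
independent of $X$, with $P(\tau_0>v)$ regularly varying of index $-\alpha$, $\alpha\in(0,1)$. The
clock process and the trap model are
\[
\Gamma_s=\sum_x\tau_x\ell_s(x),\qquad \X_t=X_{\Gamma^{-1}(t)}.
\]
Given $\tau$, the process $\X$ is a Markov chain. We denote its law by $P^\tau$, or by $P^\tau_x$ if it
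starts at $x$, and its transition function by $p_t(x,y)$. The symbols $P$ and $E$ include the average
over $\tau$, and $R(s,t)=P(\X_t=\X_{t+s})$.

\paragraph{Scaling factors.}
Let $\sigma_n$ be an independent exponential time of mean $n>0$, and put
\[
U(n)=E\,\ell_{\sigma_n}(0),\qquad D(n)=\frac n{U(n)},\qquad m(v)=E\min(\tau_0,v),\qquad
\varphi(r)=E\min(r\tau_0,1).
\]
Thus $U$ is the Green function at the origin, and $D(n)$ is the mean number of sites visited by time
$\sigma_n$ (see~(\ref{hit})). Both increase, and $D(n)\to\infty$. For $t>0$, let $n_t$ be the unique
solution of $D(n)\varphi(U(n)/t)=1$, and set $b_t=t/U(n_t)$ and $\rho_t=D(n_t)$. Then
\begin{equation}\label{scales}
\rho_t=\frac{b_t}{m(b_t)},\qquad t=n_t\,m(b_t).
\end{equation}
One should think of $n_t$, $\rho_t$ and $b_t$ as the number of steps taken, the number of sites seen
and the largest depth met by time $t$. All three increase to infinity. Since $U$ and $m$ are non
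decreasing,
\begin{equation}\label{mono}
1\leq\rho_t/\rho_s\leq b_t/b_s\leq t/s\qquad\mbox{for } s\leq t.
\end{equation}

\begin{theorem}\label{main}
There are positive constants $b_*,c,C$, depending only on the law of $\tau_0$, with the following
property. For every $d$, every $\pi$, and all $s,t$ with $\min(b_s,b_t)\geq b_*$,
\begin{align}
c\,\frac{\rho_t}{\rho_s}\leq R(s,t)&\leq C\,\frac{\rho_t}{\rho_s}&&\mbox{if } s\geq t,\label{long}\\
c\,\frac{m(b_s)}{m(b_t)}\leq 1-R(s,t)&\leq C\,\frac{m(b_s)}{m(b_t)}&&\mbox{if } s\leq t.\label{short}
\end{align}
\end{theorem}

\begin{corollary}\label{every}
For every $\pi$ and every $\theta\in(0,1]$,
\begin{equation}\label{equi}
\limsup_{t\to\infty}\ \sup_{t\leq t'\leq(1+\theta)t}P(\X_t\neq\X_{t'})\leq C\theta^{(1-\alpha)/(1+\alpha)}.
\end{equation}
Every sequence $t_k\to\infty$ has a subsequence along which $R(\theta t_k,t_k)$ converges locally
uniformly in $\theta\geq0$. Every limit $\R$ satisfies
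\[
c\,\theta^{1-\alpha}\leq1-\R(\theta)\leq C\theta^{\frac{1-\alpha}{1+\alpha}}\quad(\theta\leq1),\qquad
c\,\theta^{-\alpha}\leq\R(\theta)\leq C\theta^{-\frac\alpha{1+\alpha}}\quad(\theta\geq1).
\]
\end{corollary}

The next two theorems show that all four exponents are attained.

\paragraph{Stable walks.}
Assume, as in~\cite{bf}, that $d=1$, that the support of $\pi$ generates $\Z$, and that $\pi$ has mean
zero and is attracted to a stable law of index $\beta\in(1,2]$. Choose a regularly varying sequence
$d_n$ such that $X_{n\cdot}/d_n$ converges to a $\beta$-stable process $Z$, and let $\Lambda(s,x)$ be the local
time of $Z$. Let $V=\sum_iw_i\delta_{x_i}$, where $\{(x_i,w_i)\}$ is a Poisson process on
$\mathbb R\times(0,\infty)$ with intensity $dx\,\alpha w^{-1-\alpha}dw$, independent of $Z$. The
quasistable process is
\[
Y_t=Z_{S^{-1}(t)},\qquad S_s=\int\Lambda(s,x)\,V(dx).
\]
We write $P^V$ for its law given $V$. Normalize depths by $v_n$, where $d_nP(\tau_0>v_n)\to1$, and
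time by $a_n=nv_n/d_n$.

We use the following from~\cite{bf} (Section~3.1, Theorem~3.1 and the proof of Theorem~2.2; the
coupling and item (a) come from~\cite[Proposition~3.1]{fin}). There are copies $\tau^{(n)}$ of $\tau$,
built from $V$, such that:
\begin{itemize}
\item[(a)] given $\delta,K>0$, almost surely for all large $n$, the sites $z$ with $|z|\leq Kd_n$ and
$\tau^{(n)}_z>\delta v_n$ are the sites $\lfloor d_nx\rfloor$ with $|x|\leq K$ and $V(\{x\})>\delta$;
\item[(b)] for almost every $V$, the law of $\X_{a_n\cdot}/d_n$ under $P^{\tau^{(n)}}$ converges in
the $J_1$ topology to the law of $Y$ under $P^V$.
\end{itemize}
We show that at fixed times the convergence holds at the resolution of single sites.

\begin{theorem}\label{llt}
In this setting, for all $k\geq1$ and $t_1,\dots,t_k>0$,
\begin{equation}\label{tv}
\lim_{n\to\infty}E\sum_{z\in\Z^k}\Big|P^{\tau^{(n)}}\big(\X_{a_nt_i}=z_i,\ i\leq k\big)
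-P^V\big(\lfloor d_nY_{t_i}\rfloor=z_i,\ i\leq k\big)\Big|=0.
\end{equation}
Moreover, locally uniformly in $\theta\geq0$,
\begin{equation}\label{aging}
\lim_{t\to\infty}R(\theta t,t)=\R_Z(\theta):=P(Y_1=Y_{1+\theta}).
\end{equation}
With $\nu=1/(1+\alpha(\beta-1))$, we have $1-\R_Z(\theta)\asymp\theta^{(1-\alpha)\nu}$ for
$\theta\leq1$ and $\R_Z(\theta)\asymp\theta^{-\alpha\nu}$ for $\theta\geq1$.
\end{theorem}

Here $\asymp$ means that the ratio of the two sides lies between positive constants.

\paragraph{The arcsine law.}
We return to a general $\pi$. Let $\chi$ have density $\frac{\sin\pi\alpha}\pi x^{-\alpha}(1-x)^{\alpha-1}$
on $(0,1)$ (in this formula only, $\pi$ is the number), and let
$\R_{\rm arc}(\theta)=P(\chi>\theta/(1+\theta))$. The set
\[
O_t=\{r\in[0,1]:\X_{rt}=\X_t\}
\]
has Lebesgue measure $|O_t|$ equal to the fraction of its past that the particle has spent at its
present site.

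\begin{theorem}\label{arcsine}
(i) For every $\pi$, $|O_t|$ converges in distribution to $\chi$ as $t\to\infty$.

(ii) We have $R(\theta t,t)\to\R_{\rm arc}(\theta)$ for all $\theta>0$ if and only if $U$ is slowly
varying at infinity.
\end{theorem}

\begin{remark}
The function $U$ is slowly varying whenever the return time to the origin has a slowly varying tail.
As recalled in~\cite{fm}, this covers transient walks, genuinely $d$-dimensional walks with $d\geq2$,
and $\beta$-stable walks on $\Z$ with $\beta\leq1$. Part (i) agrees with numerical observations
in~\cite{bb} for the simple walk. It implies that whenever $R(\theta t,t)$ has a limit $\R(\theta)$
for all $\theta$, then $\int_0^\infty\R(\theta)(1+\theta)^{-2}d\theta=E\chi=1-\alpha$.
\end{remark}

Subsequences cannot be avoided in Corollary~\ref{every}. Let $\mathcal P$ be the complete metric space
of symmetric probability measures on $\Z\setminus\{0\}$ with the total variation distance. Let
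$\R_{\rm BM}$ be the function $\R_Z$ for Brownian motion $Z$.

\begin{theorem}\label{generic}
For all $\pi$ in a dense $G_\delta$ subset of $\mathcal P$, both $\R_{\rm arc}$ and $\R_{\rm BM}$ are
locally uniform limit points of $\theta\mapsto R(\theta t,t)$ as $t\to\infty$. For such $\pi$,
$R(\theta t,t)$ has no limit if $\theta>0$ is small enough or large enough.
\end{theorem}

We do not characterize the walks for which the limit exists and differs from $\R_{\rm arc}$.

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Preliminaries}

Constants $c,C$ may change from line to line and depend only on the law of $\tau_0$. All times $t$
in this section have $b_t$ larger than a suitable constant; in particular $b_t\geq1$ and
$\rho_t\geq3/2$.

We use standard facts on regular variation~\cite{bgt}. The function $m$ is concave and regularly
varying of index $1-\alpha$, and $\varphi(r)=r\,m(1/r)$. For large $v$,
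\begin{equation}\label{kar}
m(v)\asymp vP(\tau_0>v)\asymp vP(v<\tau_0\leq2v)\asymp E[\tau_0;\tau_0\leq v].
\end{equation}
Let $\gamma=\min(\alpha,1-\alpha)/2$. Potter's bounds, with $m(v)\asymp v$ on $(0,1]$, give
\begin{equation}\label{pot}
m(v/K)\leq CK^{-\gamma}m(v)\quad(v>0),\qquad m(Kv)\leq CK^{1-\gamma}m(v)\quad(v\geq1)
\end{equation}
for all $K\geq1$.

\paragraph{The walk at an exponential time.}
Let $h_n(x)=P(H_x\leq\sigma_n)$. Given $H_x\leq\sigma_n$, the variable $\ell_{\sigma_n}(x)$ is
exponential with mean $U(n)$. Since $E\ell_{\sigma_n}(x)=nP(X_{\sigma_n}=x)$, we get
\begin{equation}\label{hit}
P(X_{\sigma_n}=x)=\frac{h_n(x)}{D(n)},\qquad\sum_xh_n(x)=D(n).
\end{equation}

\begin{lemma}\label{kesten}
If $n\leq n'$ and $D(n)\geq3/2$, then $D(n')/D(n)\geq c\sqrt{n'/n}$. Equivalently,
$U(n')/U(n)\leq C\,D(n')/D(n)$.
\end{lemma}

\noindent{\bf Proof.} Suppose that a real random variable has largest atom $p<1$. Kesten's
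inequality (\cite{kes}, see also~\cite{py}), with the interval lengths sent to zero, says that the
atoms of a sum of $k$ independent copies are at most $Cp/\sqrt{k(1-p)}$, with $C$ absolute. This
applies on $\Z^d$, which is isomorphic to a subgroup of $\mathbb R$. By~(\ref{hit}), the largest atom
of $X_{\sigma_n}$ is $1/D(n)\leq2/3$. Now $X_{\sigma_{n'}}$ is distributed as a sum of $N$ copies of
$X_{\sigma_n}$, where $N$ is independent and geometric with mean $n'/n$. Hence
$1/D(n')\leq C\,E[N^{-1/2}]/D(n)\leq C\sqrt{n/n'}/D(n)$. $\square$

\medskip

Let $Q_s$ be any one of $s$, $\ell_s(0)$, and the number of sites visited by time $s$. Then
$EQ_{\sigma_n}$ is $n$, $U(n)$ or $D(n)$, respectively. Each of these grows by a factor at most $K$
when $n$ is multiplied by $K\geq1$. The Markov property gives
$EQ_{\sigma_n}^2\leq2(EQ_{\sigma_n})^2$. Also, the mean of a non negative increasing process at time
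$n$ is at most $e$ times its mean at time $\sigma_n$. Therefore
\begin{equation}\label{second}
\|Q_{Kn}\|_2\leq CK\,EQ_{\sigma_n},\qquad K\geq1.
\end{equation}

\paragraph{Clock process.}
For a set $F$ of sites, $\Gamma^F$ is the clock with the sites of $F$ left out, and
$\tau_F=(\tau_x)_{x\in F}$. We write $\Gamma^x$ for $\Gamma^{\{x\}}$. Put
\[
A_s=A_s(t)=\sum_y\varphi(\ell_s(y)/t).
\]
We have $Ee^{-r\tau_0}\leq1-\varphi(r)/2$ and $\varphi\leq1$. So for $|F|\leq2$,
\begin{equation}\label{lap}
E\big[e^{-\Gamma^F_s/t}\,\big|\,X,\tau_F\big]\leq Ce^{-A_s/2}.
\end{equation}

\begin{lemma}\label{clock}
Let $n=n_t$, $K\geq1$ and $a>0$. Then:
\begin{itemize}
\item[(i)] $P(\Gamma_{\sigma_n}>Kt)\leq CK^{-\gamma}$;
\item[(ii)] $Ee^{-aA_{Kn}}\leq C_a\exp(-c_aK^{1/4})$;
\item[(iii)] $E\int_{[0,\infty)}e^{-aA_s}dQ_s\leq C_aEQ_{\sigma_n}$, and the part of the integral over
$(Kn,\infty)$ has mean at most $\epsilon_a(K)EQ_{\sigma_n}$, where $\epsilon_a(K)\to0$ as $K\to\infty$.
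\end{itemize}
\end{lemma}

\noindent{\bf Proof.} (i) The probability is at most $E\sum_y\min(\tau_y\ell_{\sigma_n}(y)/(Kt),1)$.
By Jensen's inequality and~(\ref{pot}), this is at most
$\rho_t\,\varphi(1/(Kb_t))=m(Kb_t)/(Km(b_t))\leq CK^{-\gamma}$.

(ii) Put $n'=Kn$, $M=K^{1/4}$ and $L=MU(n')$. Comparing with time $\sigma_{n'}$,
\[
E\sum_y\ell_{n'}(y)1\{\ell_{n'}(y)>L\}\leq e\,n'(1+M)e^{-M}.
\]
Outside an event of probability $2e(1+M)e^{-M}$, the sites with $\ell_{n'}(y)\leq L$ thus carry local
time at least $n'/2$. Note that $\varphi(L/t)\geq\varphi(U(n)/t)=1/D(n)$. By concavity of $\varphi$
and Lemma~\ref{kesten}, we then have
\[
A_{n'}\geq\frac{n'}2\,\frac{\varphi(L/t)}L\geq\frac{D(n')}{2MD(n)}\geq cK^{1/4}.
\]

(iii) By Cauchy--Schwarz, the part over $(Kn,\infty)$ has mean at most
$\sum_{k\geq0}\|Q_{2^{k+1}Kn}\|_2\,\|e^{-aA_{2^kKn}}\|_2$. Apply~(\ref{second}) and (ii). For the first
claim, take $K=1$ and add $EQ_n$. $\square$

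\paragraph{Escape from a trap.}
An \emph{excursion} from $x$ is the path of $X$ from a step taken at $x$ until the next visit to $x$.
It is empty if the step is zero, and may last forever. Let $\Gamma^{\rm exc}$ be the clock time that
it takes, and define
\[
B_x(t)=t\,E^\tau\big[1-e^{-\Gamma^{\rm exc}/t}\big].
\]
This quantity is non decreasing in $t$ and does not depend on $\tau_x$. Excursions occur at rate one
in the local time at $x$, so
\begin{equation}\label{res}
E^\tau_x\int_0^\infty e^{-\Gamma_s/t}d\ell_s(x)=\frac t{\tau_x+B_x(t)},\qquad
E^\tau_x\int_0^\infty e^{-\Gamma^x_s/t}d\ell_s(x)=\frac t{B_x(t)}.
\end{equation}
The first identity says that $t^{-1}\int_0^\infty e^{-r/t}p_r(x,x)\,dr=\tau_x/(\tau_x+B_x(t))$.
Lemma~\ref{pfun} in the appendix then gives
\begin{equation}\label{ret}
\frac18\,\frac{B_x(t)}{\tau_x+B_x(t)}\leq1-p_t(x,x)\leq2e\,\frac{B_x(t)}{\tau_x+B_x(t)}.
\end{equation}
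Call $x$ \emph{$t$-sticky} if $\tau_x\geq12B_x(t)$. In that case $p_r(x,x)\geq1/2$ for all $r\leq t$.

The next lemma shows that $B_x(t)$ is of order $b_t$. It also controls the influence of each single
depth on $B_x(t)$.

\begin{lemma}\label{escape}
(i) There are non random functions $\omega_y=\omega_{y,t}$, with $0\leq\omega_y(v)\leq v$, such that
\[
B_x(t)\leq b_t+\sum_{y\neq0}\omega_y(\tau_{x+y}),\qquad b_t+\sum_{y\neq0}E\omega_y(\tau_0)\leq C_1b_t.
\]
(ii) For every $y$, $E[1/B_x(t)\,|\,\tau_y]\leq C/b_t$.
\end{lemma}

\noindent{\bf Proof.} Take $x=0$ and $n=n_t$. Part (ii) follows from the second identity
in~(\ref{res}), from~(\ref{lap}) with $F=\{0,y\}$, and from Lemma~\ref{clock}(iii).

For (i), interrupt the excursion at an independent time $\sigma_n$. Let $q$ be the probability of an
interruption. Then $1/U(n)=1/n+q$, so $tq\leq b_t$. For $y\neq0$, let $a(y)$ be the probability that
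the interrupted excursion hits $y$. If it does, its local time at $y$ has mean
\[
g_n(y)=E_y\,\ell_{H_0\wedge\sigma_n}(y)=U(n)\big(1-h_n(y)h_n(-y)\big).
\]
Summing over excursions gives $E\ell_{\sigma_n}(y)=U(n)a(y)g_n(y)$, that is, $a(y)g_n(y)=h_n(y)$. Bound
$1-e^{-\Gamma^{\rm exc}/t}$ by $1$ when there is an interruption, and otherwise by the sum over $y$ of
$\min(1,\tau_y\ell(y)/t)$, where $\ell$ is the local time of the excursion. By Jensen's inequality, the
first claim holds with
\[
\omega_y(v)=h_n(y)\min\big(v,t/g_n(y)\big).
\]

To sum the means, we show that
\begin{equation}\label{count}
\#\{y\neq0:g_n(y)\leq\epsilon U(n)\}\leq C\epsilon\rho_t,\qquad0<\epsilon\leq1/4.
\end{equation}
Choose $n'<n$ with $U(n')=2\epsilon U(n)$. Each $y$ counted in~(\ref{count}) has
$g_{n'}(y)\leq g_n(y)\leq U(n')/2$, and hence $h_{n'}(y)\geq1/2$. By~(\ref{hit}), there are at most
$2(D(n')-1)$ such $y$. If there is at least one, then $D(n')\geq3/2$, and Lemma~\ref{kesten} gives
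$D(n')\leq C\epsilon D(n)$. This proves~(\ref{count}).

Now $E\omega_y(\tau_0)=h_n(y)\,m(b_tU(n)/g_n(y))$. Group the sites according to the dyadic size of
$g_n(y)/U(n)$. By~(\ref{count}), (\ref{pot}) and~(\ref{scales}),
\[
\sum_{y\neq0}E\omega_y(\tau_0)\leq\rho_tm(4b_t)+C\sum_{k\geq2}2^{-k}\rho_t\,m(2^{k+1}b_t)
\leq C\rho_tm(b_t)=Cb_t.\quad\square
\]

\subsection{The law at a fixed time}

Define
\[
k_t(x,y)=p_t(x,y)/\tau_y,\qquad\eta_t(x)=E^\tau\big[e^{-\Gamma_{H_x}/t};H_x<\infty\big].
\]
The variable $\eta_t(x)$ does not depend on $\tau_x$. By Minkowski's inequality, (\ref{lap}) and
Lemma~\ref{clock}(iii) for the number of visited sites,
\begin{equation}\label{eta}
\sum_x\|\eta_t(x)\|_2\leq C\sum_xE\big[e^{-A_{H_x}/4};H_x<\infty\big]\leq C\rho_t.
\end{equation}

\begin{proposition}\label{smooth}
There are non random numbers $\kappa_t(x)$ such that, for every set $F$ with $|F|\leq2$,
\[
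E\big[k_t(0,x)^2\,\big|\,\tau_F\big]^{1/2}\leq\kappa_t(x),\qquad
\sum_x\kappa_t(x)\leq\frac C{m(b_t)},\qquad\kappa_t(0)\leq\frac C{b_t}.
\]
\end{proposition}

\noindent{\bf Proof.} Fix an integer $j>1/\gamma$. Apply Lemma~\ref{fixed} of the appendix to $\X$, and
substitute $r=\Gamma_s$. With $W_y=\tau_y\ell_s(y)/t$, this gives
\begin{equation}\label{kt}
k_t(0,x)\leq\frac Ct\,E^\tau\int_0^\infty e^{-\Gamma_s/t}\,\Xi(W)\,d\ell_s(x),\qquad
\Xi(W)=\sum_{y_1,\dots,y_j}\frac{W_{y_1}\cdots W_{y_j}}{\max_iW_{y_i}},
\end{equation}
where the sum is over visited sites. Sorting the terms by the size of the maximum,
\[
\Xi(W)\leq(\Gamma_s/t)^j+\sum_{k\geq0}2^{k+1}M_k^j,\qquad M_k=\sum_y\min(W_y,2^{-k}).
\]

Condition on $X$ and $\tau_F$; the norms below refer to the remaining depths. By~(\ref{pot}),
$E\min(r\tau_0,2^{-k})\leq C2^{-k\gamma}\varphi(r)$ for all $r>0$. So $M_k$ is a sum of independent
variables with values in $[0,2^{-k}]$, and its mean is at most $\mu_k=C2^{-k\gamma}(1+A_s)$, where we
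may assume $\mu_k\geq2^{-k}$. It follows that $e^{M_k/\mu_k}$ has mean at most $e^{e-1}$, whence
$\|M_k\|_{4j}\leq C\mu_k$. By~(\ref{lap}), $\|e^{-\Gamma_s/t}\|_4\leq Ce^{-A_s/8}$ and
$\|e^{-\Gamma_s/t}(\Gamma_s/t)^j\|_2\leq Ce^{-A_s/4}$. Since $\gamma j>1$, H\"older's inequality yields
\[
\big\|e^{-\Gamma_s/t}\,\Xi(W)\big\|_2\leq Ce^{-A_s/8}(1+A_s)^j\sum_{k\geq0}2^{k(1-\gamma j)}\leq Ce^{-A_s/9}.
\]
By Minkowski's inequality in~(\ref{kt}), we may take
$\kappa_t(x)=Ct^{-1}E\int_0^\infty e^{-A_s/9}d\ell_s(x)$. Lemma~\ref{clock}(iii) gives
$\sum_x\kappa_t(x)\leq Cn_t/t$ and $\kappa_t(0)\leq CU(n_t)/t$, which are the stated bounds. $\square$

\medskip

Taking $F=\{x\}$ and summing over $x$, we find that the particle is unlikely to be in a shallow trap:
\begin{equation}\label{shallow}
P(\tau_{\X_t}\leq v)\leq C\,m(v)/m(b_t).
\end{equation}

\subsection{Proof of Theorem~\ref{main}}

We start from $R(s,t)=\sum_xE[p_t(0,x)p_s(x,x)]$.

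\medskip\noindent\emph{Upper bound in~(\ref{long}).}
We have $p_t(0,x)\leq e\,\eta_t(x)$. By Proposition~\ref{smooth} and translation invariance, the $L^2$
norm of $p_s(x,x)$ given $\tau_x$ is at most $\min(1,C\tau_x/b_s)$. Cauchy--Schwarz given $\tau_x$
and~(\ref{eta}) yield $R(s,t)\leq C\rho_t\,m(b_s)/b_s=C\rho_t/\rho_s$.

\medskip\noindent\emph{Upper bound in~(\ref{short}).}
By~(\ref{ret}) and Lemma~\ref{escape}(i) at time $s$,
\[
\tau_x\big(1-p_s(x,x)\big)\leq2e\min(\tau_x,B_x(s))\leq
2e\min(\tau_x,b_s)\Big(1+\frac1{b_s}\sum_{y\neq0}\omega_{y,s}(\tau_{x+y})\Big).
\]
Multiply by $k_t(0,x)$. Each term on the right depends on at most two depths, so we may condition on
these and use Proposition~\ref{smooth}. This gives
$1-R(s,t)\leq C\sum_x\kappa_t(x)\,m(b_s)\leq C\,m(b_s)/m(b_t)$.

\medskip

For the lower bounds let $t'=t/N$, where $N$ is a large integer depending only on the law of
$\tau_0$. By~(\ref{mono}), $b_{t'}\geq b_t/N$ and $\rho_{t'}\geq\rho_t/N$, so these are large if $b_*$
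is. Let $\sigma,\sigma'$ be independent exponential times of mean $n_{t'}$, and put $\xi=X_\sigma$ and
$\xi'=X_{\sigma+\sigma'}$. By the strong Markov property, on the event $H_y\leq\sigma$ and given the
path up to $H_y$, the probability of $\xi=y$ is $1/\rho_{t'}$. Hence
\begin{equation}\label{reach}
P^\tau(\Gamma_{H_y}\leq r)\geq\rho_{t'}\,P^\tau(\xi=y,\ \Gamma^y_\sigma\leq r),\qquad r\geq0.
\end{equation}

\noindent\emph{Lower bound in~(\ref{long}).}
If $y$ is $s$-sticky and $s\geq t$, then $p_t(0,y)p_s(y,y)\geq\frac14P^\tau(\Gamma_{H_y}\leq t)$. So
\[
R(s,t)\geq\tfrac14\rho_{t'}\,P\big(\Gamma^\xi_\sigma\leq t,\ B_\xi(s)\leq4C_1b_s,\ \tau_\xi>48C_1b_s\big).
\]
By Lemmas~\ref{clock}(i) and~\ref{escape}(i), the first two conditions hold together with probability
at least $1/2$ if $N$ is large. The third is independent of them, and has probability at least
$c/\rho_s$ by~(\ref{kar}). Thus $R(s,t)\geq c\rho_t/\rho_s$.

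\medskip\noindent\emph{Lower bound in~(\ref{short}).}
If $y$ is $t'$-sticky, then $p_r(y,y)\geq2^{-N}$ for all $r\leq t$. Consequently
$p_{t/2}(0,y)\geq2^{-N}P^\tau(\Gamma_{H_y}\leq t/2)$, and
\[
k_{t/2}(y,x)\geq2^{-N}\,\frac2t\int_0^{t/2}k_r(y,x)\,dr\geq
2^{-N}\,\frac{2n_{t'}}t\,P^\tau_y(X_{\sigma'}=x,\ \Gamma_{\sigma'}\leq t/2).
\]
Insert these bounds and~(\ref{reach}) in $k_t(0,x)=\sum_yp_{t/2}(0,y)k_{t/2}(y,x)$. We obtain
\begin{equation}\label{low}
1-R(s,t)\geq4^{-N}\,\frac{2n_{t'}\rho_{t'}}t\,
E\Big[\tau_{\xi'}\big(1-p_s(\xi',\xi')\big);\ \xi\mbox{ is $t'$-sticky},\ \Gamma_{\sigma+\sigma'}\leq t/2\Big].
\end{equation}

Let $L=12(10C_1+1)$. Fix values $v\in(Lb_{t'},2Lb_{t'}]$ and $v'\leq b_s/N$, and note that
$v'\leq b_{t'}$. Given $X$, $\sigma$, $\sigma'$ with $\xi\neq\xi'$, the depths $\tau_\xi$ and
$\tau_{\xi'}$ are iid and independent of the others. Set them equal to $v$ and $v'$. Each of the
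following five events can be given probability at most $1/10$, uniformly in $v$ and $v'$.
\begin{enumerate}
\item $\xi=\xi'$. This has probability $1/\rho_{t'}$.
\item $\xi$ is not $t'$-sticky. In the bound of Lemma~\ref{escape}(i) for $B_\xi(t')$, the site $\xi'$
contributes at most $v'\leq b_{t'}$, and the rest has mean at most $C_1b_{t'}$. Use Markov's
inequality and the choice of $L$.
\item $B_{\xi'}(s)<c_1b_s$. Use Lemma~\ref{escape}(ii), with $c_1$ small.
\item The sites other than $\xi,\xi'$ contribute more than $t/4$ to $\Gamma_{\sigma+\sigma'}$. By
Lemma~\ref{clock}(i), this has probability at most $CN^{-\gamma}$.
\item The sites $\xi,\xi'$ contribute more than $t/4$. Given the endpoints, each of the two pieces of
path spends mean time at most $U(n_{t'})$ at any site, by~(\ref{bridge}) applied to $X$. So the mean
contribution is at most $2Lb_{t'}\cdot4U(n_{t'})=8Lt/N$, and the probability is at most $32L/N$.
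\end{enumerate}
Outside these events, the conditions in~(\ref{low}) hold, and $1-p_s(\xi',\xi')\geq c$ by~(\ref{ret}).
Integrating over $v$ and $v'$ and using~(\ref{kar}), the expectation in~(\ref{low}) is at least
\[
c\,P(Lb_{t'}<\tau_0\leq2Lb_{t'})\,E[\tau_0;\tau_0\leq b_s/N]\geq c\,m(b_s)/\rho_{t'}.
\]
Finally, $n_{t'}/t=1/(Nm(b_{t'}))\geq1/(Nm(b_t))$. This completes the proof. $\square$

\section{Ordinary aging}\label{ord}

\noindent{\bf Proof of Corollary~\ref{every}.} Let $s\leq t$ tend to infinity with $t/s$ fixed, and put
$u=b_t/b_s\in[1,t/s]$. By~(\ref{scales}) and the uniform convergence theorem for regularly varying
functions,
\[
\rho_t/\rho_s\sim u^\alpha,\qquad m(b_t)/m(b_s)\sim u^{1-\alpha}.
\]
By Lemma~\ref{kesten}, $t/s=u\,U(n_t)/U(n_s)\leq Cu\,\rho_t/\rho_s$. Therefore, for large $s$,
\[
c\,(t/s)^{1/(1+\alpha)}\leq u\leq t/s.
\]
Theorem~\ref{main} now gives the four bounds on limit points. It also gives~(\ref{equi}), because
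$1-R(s',t)\leq4(1-R(s,t))$ for $s'\leq s$, by Lemma~\ref{pfun}. Lastly,
\begin{equation}\label{couple}
|R(s,t)-R(s',t')|\leq P(\X_t\neq\X_{t'})+P(\X_{t+s}\neq\X_{t'+s'}).
\end{equation}
By~(\ref{equi}), the functions $\theta\mapsto R(\theta t,t)$ are thus asymptotically equicontinuous,
and the Arzel\`a--Ascoli argument provides the subsequences. $\square$

\medskip

\noindent{\bf Proof of Theorem~\ref{llt}.} The local limit theorem for $X$ shows that $U(n)$ is
asymptotic to a positive multiple of $n/d_n$. So $U$ and $D$ are regularly varying, of indices
$1-1/\beta$ and $1/\beta$. From $D(n_t)=b_t/m(b_t)$ and $t=U(n_t)b_t$ we see that $t\mapsto b_t$ is
regularly varying of index $\nu$, and that $b_{ua_n}\asymp v_n$ for each fixed $u>0$.

Averaged over $V$, the process $Y$ is self-similar, by the scaling properties of $Z$, $\Lambda$ and
$V$. The probability that it jumps at time $t>0$ is then independent of $t$, and hence zero. Let
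$\mu_n$ be the law of $(\X_{a_nt_i})_{i\leq k}$ under $P^{\tau^{(n)}}$. Let $\mu$ and $\bar\mu_n$ be the
laws of $(Y_{t_i})_{i\leq k}$ and $(\lfloor d_nY_{t_i}\rfloor)_{i\leq k}$ under $P^V$. By (b), for
almost every $V$, the image of $\mu_n$ under $z\mapsto z/d_n$ converges weakly to $\mu$. For each
$x\in\mathbb R^k$, applying the portmanteau theorem to small closed balls around $x$, we get
\begin{equation}\label{port}
\limsup_n\mu_n(\lfloor d_nx\rfloor)\leq\mu(\{x\})\leq\inf_n\bar\mu_n(\lfloor d_nx\rfloor).
\end{equation}

Fix $\delta,K>0$. Let $\epsilon_n$ be the $\mu_n$-probability that some coordinate $z_i$ has
$|z_i|>Kd_n$ or $\tau^{(n)}_{z_i}\leq\delta v_n$. By (a), for large $n$ the remaining points are of the
form $\lfloor d_nx\rfloor$, with $x$ in a finite set that does not depend on $n$. So~(\ref{port})
gives, almost surely,
\[
\sum_z|\mu_n(z)-\bar\mu_n(z)|=2\sum_z\big(\mu_n(z)-\bar\mu_n(z)\big)^+\leq2\epsilon_n+o(1).
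\]
By (b), (\ref{shallow}) and~(\ref{pot}), $\limsup_nE\epsilon_n$ tends to $0$ as $\delta\to0$ and
$K\to\infty$. Bounded convergence proves~(\ref{tv}).

Take $k=2$, $t_1=1$ and $t_2=1+\theta$ in~(\ref{tv}). Then
\[
\lim_nR(\theta a_n,a_n)=\lim_nP\big(\lfloor d_nY_1\rfloor=\lfloor d_nY_{1+\theta}\rfloor\big)=P(Y_1=Y_{1+\theta}).
\]
Since $a_{n+1}/a_n\to1$, (\ref{equi}) and~(\ref{couple}) extend this to~(\ref{aging}). The power laws
follow from Theorem~\ref{main}, because $\rho_t$ and $m(b_t)$ are regularly varying of indices
$\alpha\nu$ and $(1-\alpha)\nu$. $\square$

\section{The arcsine law and generic walks}\label{arc}

Throughout this section $n=n_t$, $b=b_t$, $\rho=\rho_t$, and $t$ is large.

\medskip

\noindent{\bf Proof of Theorem~\ref{arcsine}(i).} Let $\psi(r)=-\log Ee^{-r\tau_0}$. This function is
concave, and $\psi$ and $\psi'$ are regularly varying at $0$ with indices $\alpha$ and $\alpha-1$. Put
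\[
\hat A_s=\sum_y\psi(\ell_s(y)/t),\qquad r_s=\ell_s(X_s)/t.
\]
Then $\hat A_s\geq A_s/2$ and $d\hat A_s=t^{-1}\psi'(r_s)\,ds$.

Let $T$ be an independent exponential time of mean $t$, and let $w$ be the time spent by $\X$ at the
site $\X_T$ during $[0,T]$. Fix $\lambda,\mu\geq1$. Change variables from $T$ to $s=\Gamma^{-1}(T)$,
and average over $\tau$ using $E[\tau_0e^{-r\tau_0}]=\psi'(r)e^{-\psi(r)}$. This gives
\[
Ee^{-\frac{(\lambda-1)w+(\mu-1)(T-w)}t}=E\int_0^\infty\frac{\psi'(\lambda r_s)}{\psi'(r_s)}
\exp\Big(-\psi(\lambda r_s)-\sum_{y\neq X_s}\psi(\mu\ell_s(y)/t)\Big)\,d\hat A_s.
\]
Use $z=\hat A_s\in(0,\infty)$ as the variable of integration. The integrand is at most $e^{-z}$. For
fixed $z$, Lemma~\ref{clock}(ii) shows that the corresponding $s$ is at most $Kn$ with probability
close to one when $K$ is large. For every $\epsilon>0$,
\[
P\Big(\max_y\ell_{Kn}(y)>\epsilon t\Big)\leq eD(Kn)e^{-\epsilon t/U(Kn)}\leq eK\rho\,e^{-\epsilon b/K}\longrightarrow0,
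\]
since $\rho\leq b/m(1)$. So $\max_y\ell_s(y)/t\to0$ in probability, and the integrand tends in
probability to $\lambda^{\alpha-1}\exp(-\mu^\alpha z)$. The expectation therefore tends to
$\lambda^{\alpha-1}\mu^{-\alpha}$.

Thus $(w/t,(T-w)/t)$ converges in distribution to a pair of independent gamma variables with
parameters $1-\alpha$ and $\alpha$. In the limit, $w/T$ has the law of $\chi$ and is independent of
$T/t$. Condition on $t\leq T\leq(1+\epsilon)t$. Then $w/T$ still converges to $\chi$, and it is within
$\epsilon$ of $|O_t|$ unless $\X_T\neq\X_t$. Let $\epsilon\to0$ and use~(\ref{equi}). $\square$

\medskip

By part (i), the arcsine law for $R$ amounts to $O_t$ being close to an interval that ends at $1$.
To test this, let $T_1<T_2<T_3$ be the first points of an independent Poisson process of rate $1/t$,
and put
\[
\Delta_t=P(\X_{T_1}=\X_{T_3}\neq\X_{T_2}).
\]

\begin{lemma}\label{delta}
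$\Delta_t\to0$ as $t\to\infty$ if and only if $U$ is slowly varying.
\end{lemma}

\noindent{\bf Proof.} Write $B_x=B_x(t)$, $\lambda=1/t$, and $\Phi(\lambda)=\lambda B_x(1/\lambda)$,
which is a positive concave function. Differentiating the second identity in~(\ref{res}) gives
\[
J_x:=E^\tau_x\int_0^\infty\frac{\Gamma^x_s}t\,e^{-\Gamma^x_s/t}\,d\ell_s(x)=\frac{\lambda\Phi'(\lambda)}{\Phi(\lambda)^2},
\qquad\frac{J_xB_x}t=\frac{\lambda\Phi'(\lambda)}{\Phi(\lambda)}\leq1.
\]
Let $G(\lambda)=\int_0^\infty e^{-\lambda r}p_r(x,x)\,dr=\tau_x/(\lambda\tau_x+\Phi(\lambda))$. Then
\[
P^\tau_x(\X_{T_1}\neq x,\ \X_{T_2}=x)=-\lambda^2G'(\lambda)-\lambda^2G(\lambda)^2
=\frac{J_x}t\,\frac{\tau_xB_x^2}{(\tau_x+B_x)^2}.
\]
Also $P^\tau(\X_{T_1}=x)=\eta_t(x)\tau_x/(\tau_x+B_x)$. Hence
\begin{equation}\label{dform}
\Delta_t=\sum_xE\Big[\eta_t(x)\,\frac{J_x}t\,\frac{\tau_x^2B_x^2}{(\tau_x+B_x)^3}\Big],
\end{equation}
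where $\eta_t(x)$, $J_x$ and $B_x$ do not depend on $\tau_x$. Put $u(s)=E\ell_s(0)$. By Karamata's
Tauberian theorem, $U$ is slowly varying if and only if $u$ is, and in that case $u\sim U$.

\medskip\noindent\emph{Sufficiency.} The last fraction in~(\ref{dform}) is at most $\min(\tau_x,B_x)$.
Its average over $\tau_x$ is thus at most $m(B_x)\leq m(b)(1+B_x/b)$. By Cauchy--Schwarz
and~(\ref{eta}),
\begin{equation}\label{dup}
\Delta_t\leq C\,\big\|J_0/U(n)\big\|_2+C\,\big\|J_0B_0/t\big\|_2.
\end{equation}
Given $X$, the $L^2$ norm of $(\Gamma^0_s/t)e^{-\Gamma^0_s/t}$ is at most $A_s^{1/2}$, and also at most
$Ce^{-A_s/4}$ by~(\ref{lap}). Minkowski's inequality gives, for $\epsilon<1<K$,
\[
\|J_0\|_2\leq\|\ell_n(0)\|_2\,(EA_{\epsilon n})^{1/2}+C\big(u(Kn)-u(\epsilon n)\big)
+CE\int_{Kn}^\infty e^{-A_s/4}d\ell_s(0).
\]
By Jensen's inequality and Lemma~\ref{kesten}, $EA_{\epsilon n}\leq eD(\epsilon n)/D(n)\leq C\sqrt\epsilon$
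for large $t$. So the first term is at most $C\epsilon^{1/4}U(n)$. The second is $o(U(n))$ by slow
variation, and the third is controlled by Lemma~\ref{clock}(iii). Hence $\|J_0/U(n)\|_2\to0$. The
variable $J_0B_0/t=(J_0/U(n))(B_0/b)$ is bounded by $1$, and tends to $0$ in probability because
$EB_0\leq C_1b$. By~(\ref{dup}), $\Delta_t\to0$.

\medskip\noindent\emph{Necessity.} Suppose that $U$ is not slowly varying. The function $u$ is
increasing and subadditive, so $U(n)\leq2u(n)$ and $u(2n)/u(n)$ does not tend to $1$. As $t\mapsto n_t$
is onto, there are $\delta>0$ and a sequence of times $t\to\infty$ with $u(2n)-u(n)\geq\delta U(n)$.

Let $\sigma=\sigma_n$ and $\xi=X_\sigma$. For the walk $X_{\sigma+\cdot}$, let $\ell'$ be the local
time at $\xi$, and let $\Gamma'$ be the clock with $\xi$ left out. The event
\[
\mathcal G=\{\Gamma^\xi_\sigma\leq Kt,\quad t/K\leq\Gamma'_n\leq\Gamma'_{2n}\leq Kt,\quad b/K\leq B_\xi\leq Kb\}
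\]
does not involve $\tau_\xi$. We claim that $\limsup_tP(\mathcal G^c)\to0$ as $K\to\infty$. The upper
bounds on the clocks are covered by Lemma~\ref{clock}(i), and the bounds on $B_\xi$ by
Lemma~\ref{escape}. By~(\ref{lap}), $P(\Gamma'_n<t/K)\leq CE\exp(-A_n(t/K)/2)$. This is small by
Lemma~\ref{clock}(ii) at time $t/K$, since $n_t/n_{t/K}=Km(b_{t/K})/m(b_t)\geq cK^\gamma$
by~(\ref{mono}) and~(\ref{pot}). The claim follows.

As in~(\ref{reach}), $\eta_t(x)\geq\rho E^\tau[e^{-\Gamma^x_\sigma/t};\xi=x]$. In~(\ref{dform}), restrict
the integral defining $J_x$ to $[n,2n]$, and restrict the expectation to $\mathcal G$ and to
$b<\tau_\xi\leq2b$. Using~(\ref{kar}) and~(\ref{second}), we obtain
\[
\Delta_t\geq c_K\,\rho\,P(b<\tau_0\leq2b)\,\frac bt\,E[\ell'_{2n}-\ell'_n;\mathcal G]
\geq c'_K\big(\delta-CP(\mathcal G^c)^{1/2}\big),
\]
with $c_K,c_K'>0$, once $K$ is so large that the last bracket exceeds $\delta/2$. So $\Delta_t$ does
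not tend to $0$. $\square$

\medskip

\noindent{\bf Proof of Theorem~\ref{arcsine}(ii).} Let $I(t)$ be the expected area of
$\{(r,r'):0<r<r'<1,\ r\in O_t,\ r'\notin O_t\}$. Given $T_3$, the pair $(T_1,T_2)/T_3$ is uniform on the
triangle $0<r<r'<1$, so $\Delta_t=2E\,I(T_3)$. For $t\leq t'$ we have
$|I(t)-I(t')|\leq P(\X_t\neq\X_{t'})+C(t'/t-1)$. In view of~(\ref{equi}), $\Delta_t\to0$ if and only if
$I(t)\to0$. By Lemma~\ref{delta}, it remains to show that $I(t)\to0$ is equivalent to the arcsine law.
That law can be written as
\begin{equation}\label{asl}
P(r\in O_t)=R((1-r)t,rt)\longrightarrow P(\chi>1-r),\qquad0<r<1.
\end{equation}

Splitting the pairs $r<r'$ with $r\in O_t$ according to whether $r'\in O_t$, we get
\[
\int_0^1(1-r)P(r\in O_t)\,dr=\tfrac12E|O_t|^2+I(t).
\]
If~(\ref{asl}) holds, the left side tends to $\frac12E\chi^2$. So does $\frac12E|O_t|^2$, by part (i),
and hence $I(t)\to0$.

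Conversely, let $\delta_t$ be the measure of the part of $O_t$ to the left of $1-|O_t|$. This is also
the measure of the part of $[0,1]\setminus O_t$ to the right of that point, so $E\delta_t^2\leq I(t)$.
If $I(t)\to0$, the symmetric difference of $O_t$ and $[1-|O_t|,1]$ has mean measure tending to $0$.
By part (i), (\ref{asl}) then holds after integration in $r$ over any interval. By~(\ref{equi}), it
holds pointwise. $\square$

\medskip

\noindent{\bf Proof of Theorem~\ref{generic}.} Write $R_\pi$ to show the dependence on $\pi$. Two walks
with step laws $\pi$ and $\pi'$ can be coupled so that their first $k$ steps agree except with
probability $k\|\pi-\pi'\|$. The trap model takes finitely many steps in finite time. So, for fixed
$t$ and $M$, the map $\pi\mapsto R_\pi(\theta t,t)$ is continuous, uniformly in $\theta\leq M$. For
$\R\in\{\R_{\rm arc},\R_{\rm BM}\}$ and $M\in\mathbb N$, the set
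\[
\Big\{\pi\in\mathcal P:\ \sup_{\theta\leq M}|R_\pi(\theta t,t)-\R(\theta)|<1/M\ \mbox{ for some } t>M\Big\}
\]
is therefore open.

It is also dense. For $\R_{\rm BM}$, it contains the finitely supported laws that charge $\pm1$, by
Theorem~\ref{llt}. For $\R_{\rm arc}$, it contains all transient laws, by Theorem~\ref{arcsine} and
Corollary~\ref{every}. These include $(1-\epsilon)\pi+\epsilon\pi_*$ for any $\pi\in\mathcal P$, where
$\pi_*(x)$ is proportional to $|x|^{-3/2}$, by the Chung--Fuchs criterion. Baire's theorem gives the
first assertion. The second follows because $\R_{\rm arc}(\theta)\asymp\theta^{-\alpha}$ at infinity and
$1-\R_{\rm arc}(\theta)\asymp\theta^{1-\alpha}$ at zero, whereas $\R_{\rm BM}$ has the exponents of
Theorem~\ref{llt} with $\nu=1/(1+\alpha)$. $\square$

\appendix
\setcounter{section}{1}\setcounter{theorem}{0}\setcounter{equation}{0}
\section*{Appendix: Results on Markov chains}

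Here $\X$ is any non explosive continuous time Markov chain on a countable set, with transition
function $p$. The first lemma is a variant of classical inequalities; see Blackwell and
Freedman~\cite{blf} and Kingman~\cite{king}.

\begin{lemma}\label{pfun}
Let $f(r)=1-p_r(x,x)$ and $\bar f(t)=t^{-1}\int_0^\infty e^{-r/t}f(r)\,dr$. Then $f(r)\leq4f(t)$ for
$r\leq t$, and $\bar f(t)/8\leq f(t)\leq2e\bar f(t)$.
\end{lemma}

\noindent{\bf Proof.} The Markov property gives
\[
(1-f(r))f(r')\leq f(r+r')\leq f(r)+f(r').
\]
Averaging the right inequality over $r+r'=t$ yields $f(t)\leq\frac2t\int_0^tf\leq2e\bar f(t)$. Use the
left inequality for $(r,t-r)$ if $f(t-r)\geq f(r)$, and for $(t-r,r)$ otherwise. In both cases
$f(t)\geq f(r)(1-f(r))$. Let $f^*=\max_{[0,t]}f$. By continuity, we may choose $r\leq t$ with
$f(r)=\min(f^*,1/2)$, and so $f(t)\geq f^*/4$. Finally, $f(r)\leq(1+r/t)f^*$ for all $r$ by
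subadditivity, whence $\bar f(t)\leq2f^*\leq8f(t)$. $\square$

\medskip

Fix $t>0$ and let $G(y,z)=\int_0^\infty e^{-r/t}p_r(y,z)\,dr$. Run the chain from $z$ for an
independent exponential time of mean $t$, and condition it to end at $z'$. The mean time that it
spends at $y$ is
\begin{equation}\label{bridge}
\frac{G(z,y)G(y,z')}{G(z,z')}\leq G(y,y).
\end{equation}
The inequality holds because $G(z,y)/G(y,y)$ is the probability of hitting $y$ before the exponential
time, so that $G(z,z')\geq G(y,z')G(z,y)/G(y,y)$.

\begin{lemma}\label{fixed}
Let $w_r(y)$ be the time spent at $y$ during $[0,r]$. Let $j\geq1$, and let $\Xi$ be as in~(\ref{kt}).
Then for all states $z,x$,
\[
p_t(z,x)\leq\frac{e\,j(j+1)}t\int_0^\infty e^{-r/t}\,E_z\big[\Xi(w_r/t);\ \X_r=x\big]\,dr.
\]
\end{lemma}

\noindent{\bf Proof.} Let $T_1<\dots<T_{j+1}$ be the first points of an independent Poisson process of
rate $1/t$. Put $T_0=0$ and $\zeta_i=\X_{T_i}$. Given $\zeta=(\zeta_0,\dots,\zeta_{j+1})$, the gaps
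$T_{i+1}-T_i$ are independent, with densities
$e^{-r/t}p_r(\zeta_i,\zeta_{i+1})/G(\zeta_i,\zeta_{i+1})$. Integrating
$p_{h+r}(y,y')\geq p_h(y,y)p_r(y,y')$ against $e^{-(h+r)/t}dh$ gives
\[
G(y,y')\geq G(y,y)\,e^{-r/t}p_r(y,y').
\]
So the density of the gap that starts at $T_i$ is at most $1/G(\zeta_i,\zeta_i)$. The conditional
density of the sum $T_{j+1}$ is then at most $1/\bar G$, where
$\bar G=\max_{1\leq i\leq j}G(\zeta_i,\zeta_i)$.

On the event $\zeta_{j+1}=x$, the time $T_{j+1}$ has the continuous density
$r^je^{-r/t}p_r(z,x)/(j!\,t^{j+1})$. Evaluating at $r=t$, we find
\[
p_t(z,x)\leq e\,j!\,E_z\big[t/\bar G;\ \zeta_{j+1}=x\big].
\]
Let $\bar w=\max_{1\leq i\leq j}w_{T_{j+1}}(\zeta_i)$. Applying~(\ref{bridge}) to each of the $j+1$ gaps
and each of the $j$ sites gives $E[\bar w\,|\,\zeta]\leq j(j+1)\bar G$. By Jensen's inequality,
$1/\bar G\leq j(j+1)E[1/\bar w\,|\,\zeta]$. It remains to integrate over $T_1<\dots<T_j<T_{j+1}=r$,
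whose joint density is $t^{-j-1}e^{-r/t}$:
\[
E_z\big[t/\bar w;\ \zeta_{j+1}=x\big]=\frac1{j!\,t}\int_0^\infty e^{-r/t}\,E_z\big[\Xi(w_r/t);\ \X_r=x\big]\,dr.\quad\square
\]

\end{document}
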